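\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill \ensuremath{\square}\medskip}
\newcommand{\pf}{\medskip \noindent {\sl Proof}. ~ }
\newcommand{\pfof}[1]{\medskip \noindent {\sl Proof of #1}. ~ }
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hcal}{\mathcal{H}}

\begin{document}

\title{Sharp Convergence of the Expansions of the Voltage Potentials
in Powers of the Size of Conductivity Inhomogeneities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
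Ammari and Kang expanded the boundary voltage of a body containing a
small inhomogeneity to arbitrary order in the size of the
inhomogeneity. We find the optimal radius of convergence of this
expansion and the optimal constant in the geometric bound for its
coefficients. Both depend only on the dimension and on the range of
the conductivity. They are independent of the domain and of the
number, shapes, and separation of the inhomogeneities, which may be
anisotropic, insulating, or perfectly conducting. The series can
diverge before the inhomogeneities reach the boundary, but we prove
that it is summable to the true voltage for all sizes up to the first
contact.
\end{abstract}

\noindent {\footnotesize Mathematics subject classification
(MSC2020): 35C20, 35B30, 35J25}

\noindent {\footnotesize Short title: Sharp convergence of small
inhomogeneity expansions}

\section{Introduction}

Fix a bounded domain $\Om\subset\RR^d$, $d\ge2$, whose boundary is
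Lipschitz and connected, and pairwise disjoint open balls
$$
Q_l=\{|x-z_l|<r_l\}\subset\Om,\quad 1\le l\le m,\qquad Q:=\bigcup_l Q_l .
$$
The balls may touch each other and $\p\Om$. We place in $Q_l$ an
inhomogeneity $D_l=z_l+\ep B_l$, where $B_l$ is a measurable subset of
$\{|y|<r_l\}$. Any bounded sets $B_l$ can be brought to this form by
rescaling $\ep$, so the balls only fix the unit in which $\ep$ is
measured.

Let $\sigma_l$ be a bounded, uniformly positive definite, symmetric
measurable matrix on $\RR^d$, equal to $I$ outside $B_l$. Suppose that
\begin{equation}\label{range}
kI\le\sigma_l\le KI,\qquad 0\le k\le 1\le K\le\infty,\quad k<K .
\end{equation}
The choice $k=0$, $K=\infty$ imposes no restriction. Cavities and
perfect conductors are included as limits (Remark \ref{extreme}). The
conductivity $\gamma_\ep$ of the body is $\sigma_l((x-z_l)/\ep)$ in
$D_l$ and $I$ elsewhere. Given a current $g\in L^2(\p\Om)$ of mean
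zero, the voltage potential $u_\ep$ solves
\begin{equation}\label{eq}
\na\cdot\gamma_\ep\na u_\ep=0\ \mbox{ in }\Om,\qquad
\frac{\p u_\ep}{\p\nu}\Big|_{\p\Om}=g,\qquad \int_{\p\Om}u_\ep\,dS=0 ,
\end{equation}
and the background potential $U$ solves the same problem with
conductivity $I$. We write $N(x,y)$ for the Neumann function of $\Om$,
normalized to have mean zero in $x\in\p\Om$. Boundary voltages are
measured in the norm
$$
\|f\|_*:=\min\{\|\na v\|_{L^2(\Om)}:\ v|_{\p\Om}=f\},
$$
which is equivalent to the $H^{1/2}(\p\Om)$ norm on functions of mean
zero.

For one Lipschitz inhomogeneity of constant conductivity and $d=2,3$,
Ammari and Kang \cite[Theorem 1.1]{AK03} proved that $u_\ep-U$ agrees
on $\p\Om$ with a polynomial in $\ep$ up to an error $O(\ep^{d+n})$,
for every $n$. They expressed its coefficients through generalized
polarization tensors (GPTs). The constant in the error depends on $n$
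and on the configuration in an unspecified way. Our purpose is to
determine for which $\ep$ the resulting series converges, and how
fast. For $j\ge1$ and $0\le\kappa\le\infty$ put
$$
\lambda_j(\kappa):=\frac{(\kappa-1)(2j+d-2)}{(\kappa+1)j+d-2},\qquad
\mu_j:=\max\{-\lambda_j(k),\lambda_j(K)\},
$$
and define
\begin{equation}\label{rho}
\beta:=\frac{(d-1)(K-1)}{K+d-1},\qquad
\rho:=\max\{1,\beta\}^{-1/d},\qquad
c:=\sup_{j\ge1}\mu_j\,\rho^{2j+d-2}.
\end{equation}
Values at $\infty$ are understood as limits. We shall see that
$c\le2$. The main result is the following.

\begin{thm}\label{thm:main}
For $0<\ep<\rho$ we have
\begin{equation}\label{series}
u_\ep=U+\sum_{n=d}^\infty\ep^n u_n\quad\mbox{on }\p\Om,
\end{equation}
where the $u_n$ are given in terms of the GPTs by \eqref{un} and
satisfy
\begin{equation}\label{coef}
\|u_n\|_*\le c\,\rho^{-n}\,\|\na U\|_{L^2(Q)} .
\end{equation}
Consequently, for every $n\ge d$,
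\begin{equation}\label{remainder}
\Big\|u_\ep-U-\sum_{i=d}^{n-1}\ep^iu_i\Big\|_*
\le c\,\frac{(\ep/\rho)^n}{1-\ep/\rho}\,\|\na U\|_{L^2(Q)} .
\end{equation}
If $\overline Q\subset\Om$, then \eqref{coef} and \eqref{remainder}
also hold pointwise at each $x\in\p\Om$, with the right-hand sides
multiplied by $\|\na N(x,\cdot)\|_{L^2(Q)}$.
\end{thm}

\begin{thm}\label{thm:sharp}
For all $d,k,K$, the radius $\rho$ cannot be increased and the
constant $c$ in \eqref{coef} cannot be decreased. This is so already
when $\Om$ is a ball containing one concentric ball of constant
conductivity.
\end{thm}

By uniqueness of asymptotic expansions, the partial sums of
\eqref{series} are those of \cite{AK03}, collected in powers of $\ep$.
In the plane $\rho=1$, so the series converges as long as discs
centered at the $z_l$ and enclosing the inhomogeneities are disjoint
and lie in $\Om$. For $d\ge3$ the same is true exactly when
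$K\le 2(d-1)/(d-2)$, that is, $K\le4$ in three dimensions. With no
restriction on the conductivities,
$$
\rho=(d-1)^{-1/d},\qquad c=\frac d{d-1}.
$$
In odd dimensions we also find the sharp range of convergence for each
individual domain and family of balls (Proposition \ref{odd}). The
Dirichlet problem is treated in Theorem \ref{thm:dir}.

One would like the series to converge whenever the inhomogeneities fit
in $\Om$. Theorem \ref{thm:sharp} shows that this is false for
$d\ge3$, and Proposition \ref{square} shows that it is false for $d=2$
as well. Nevertheless, the GPTs yield $u_\ep$ throughout that range.

\begin{thm}\label{thm:all}
\begin{itemize}
\item[{\rm (i)}] For $n\ge1$, let $u_\ep^{[n]}$ be the approximation
\eqref{finite}, which is obtained from the GPTs of order at most $n$
by solving a finite linear system. For all $0<\ep<1$,
\begin{equation}\label{finiteerr}
\|u_\ep-u_\ep^{[n]}\|_*\le\frac{2d^3\,\ep^{d+n}}{(1-\ep^d)^2}\,
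\|\na U\|_{L^2(Q)} .
\end{equation}
\item[{\rm (ii)}] Let $\ep>0$, possibly larger than $1$, be such that
for every $t\in(0,\ep]$ the sets $z_l+t\overline{B_l}$ are pairwise
disjoint and contained in $\Om$. Then
\begin{equation}\label{ML}
u_\ep=U+\lim_{\delta\to0^+}\sum_{n=d}^\infty
\frac{\ep^nu_n}{\Gamma(1+\delta n)}\quad\mbox{in }H^{1/2}(\p\Om),
\end{equation}
where $\Gamma$ is Euler's function. The limit is uniform with respect
to the conductivities $\sigma_l$ and to $\|g\|_{L^2(\p\Om)}\le1$.
\end{itemize}
\end{thm}

Let us compare these statements with earlier work. The leading term of
\eqref{series} goes back to Friedman and Vogelius \cite{FV89} and
Cedio-Fengya, Moskow, and Vogelius \cite{CMV98}. Nguyen and Vogelius
\cite{NV09} proved that it is valid uniformly in the conductivity of
the inhomogeneities. Related uniform estimates are given in
\cite{KKLSY} for complex conductivities and in \cite{AKKL13} for
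elasticity, in the latter case with error $O(\ep^{2d})$. Bal and
Pinaud \cite{BP} treated variable coefficients up to order $\ep^{2d}$.
That expansions of this kind converge for all sufficiently small $\ep$
is known from the functional analytic approach of Lanza de Cristoforis
\cite{L10}; see also the book \cite{DLM}. That approach applies to a
fixed regular configuration and does not give the radius of
convergence.

There are also convergence results for other series and schemes:
Mityushev's generalized Schwarz method for planar composites
\cite{Mit}, the Galerkin method of Hassan and Stamm \cite{HS} for
dielectric spheres, whose stability is independent of the number of
spheres, and the Faber--Walsh expansions of Choi and Lim \cite{CL26}.
Theorem \ref{thm:all}(i) is close in spirit to \cite{HS}. To our
knowledge, neither the optimal radius and constant nor a bound valid
to all orders and uniform in number, shape, and contrast was known.

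The proof uses orthogonal projections in place of layer potentials, as
is customary in the theory of composites \cite{Milton} and in the
analysis of the method of reflections \cite{HV18}. The interactions of
all the inhomogeneities with each other and with $\p\Om$ are collected
in one operator $G$, and the GPTs in another operator $M$. Both are
bounded above and below by explicit functions of the degree of
spherical harmonics, and these bounds survive when $\ep$ is made
complex. The constant $c$ is then obtained by adapting a coefficient
argument of Clunie \cite{Clunie} from geometric function theory.

In electrical impedance tomography, high-order terms are used to
recover the shapes of inhomogeneities whose size is small but fixed
\cite{AK07}. Estimate \eqref{remainder} says how many terms a given
accuracy requires, with no prior knowledge of shape or contrast.

Section 2 introduces the projections and the operator $G$. Section 3
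deals with the GPTs and gives an exact formula for $u_\ep$. Theorems
\ref{thm:main}, \ref{thm:sharp}, and \ref{thm:all} are proved in
sections 4, 5, and 6, respectively.

\section{Projections onto Gradient Fields}

Vector fields are extended by zero outside their domain of definition.
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and
norm of $L^2(\RR^d)^d$. Let $\Pi$ be the orthogonal projection of
$L^2(\Om)^d$ onto $\{\na v: v\in H^1(\Om)\}$, and let $\Pi^\infty$ be
the orthogonal projection of $L^2(\RR^d)^d$ onto the square integrable
gradients on $\RR^d$. Put
$$
\Hcal_l:=\{\na h:\ h\in H^1(Q_l),\ \Delta h=0\},\qquad
\Hcal:=\bigoplus_{l=1}^m\Hcal_l ,
$$
and let $P$ be the orthogonal projection onto $\Hcal$.

For $j\ge1$, let $P_j$ be the orthogonal projection onto the fields
which, in each $Q_l$, are gradients of harmonic polynomials
homogeneous of degree $j$ in $x-z_l$. By the theory of spherical
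harmonics, the $P_j$ are mutually orthogonal, have finite rank, and
sum to $P$. On $\Hcal$ we define
$$
L:=\sum_j jP_j,\qquad J:=\sum_jJ_jP_j,\qquad W:=I-J=\sum_jW_jP_j,
$$
where
\begin{equation}\label{JW}
J_j:=\frac j{2j+d-2},\qquad W_j:=\frac{j+d-2}{2j+d-2},\qquad
\frac1d\le J_j\le\frac12\le W_j .
\end{equation}
The \emph{interaction operator} on $\Hcal$ is
$$
G:=P\Pi|_{\Hcal}-J .
$$

\begin{lem}\label{lem:G}
\begin{itemize}
\item[{\rm (a)}] If $p\in\Hcal_l$, then $\Pi^\infty p=Jp$ in $Q_l$.
\item[{\rm (b)}] $G$ is self-adjoint and $-J\le G\le W$.
\item[{\rm (c)}] If $F=\sum_lF_l$ with $F_l\in L^2(Q_l)^d$, then
$\Pi F-\Pi^\infty F_l=GPF$ in $Q_l$.
\end{itemize}
\end{lem}

\pf (a) By continuity we may take $p=\na h$ with $h$ homogeneous of
degree $j$, and we may assume that $Q_l$ is the unit ball. Let
$w=J_jh$ inside the ball and $w=J_j|x|^{-(2j+d-2)}h$ outside. Then $w$
is continuous and harmonic off the sphere. The normal components of
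$\na w-p$ on the two sides of the sphere are $(J_j-1)jh$ and
$-J_j(j+d-2)h$, which are equal. Thus $\na w-p$ is divergence free in
$\RR^d$, and $\Pi^\infty p=\na w$.

(b) The operator $G+J$ is the compression of an orthogonal projection,
so $0\le G+J\le I$.

(c) Write $F_l=p_l+\na\vp_l+F_l'$, where $p_l\in\Hcal_l$,
$\vp_l\in H^1_0(Q_l)$, and $F_l'$ is orthogonal to all gradients in
$Q_l$. Both $\Pi$ and $\Pi^\infty$ fix $\na\vp_l$ and annihilate
$F_l'$. With $p=\sum_lp_l=PF$, part (a) gives
$$
\Pi F-\Pi^\infty F_l=\Pi p-Jp\quad\mbox{in }Q_l .
$$
The gradient $\Pi p$ has the same divergence as $p$, so it is
divergence free in $Q$. Hence $\Pi p=P\Pi p$ in $Q$. \qed

For $F\in L^2(\Om)^d$, write $\Pi F=\na v$ with $\int_{\p\Om}v\,dS=0$,
and set $TF:=v|_{\p\Om}$. If $V$ is the background potential of a
current $g'$, then
\begin{equation}\label{T}
\|TF\|_*\le\|F\|,\qquad \int_{\p\Om}g'\,TF\,dS=\la\na V,F\ra .
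\end{equation}
Since $V$ is harmonic, $TF=TPF$ whenever $F$ vanishes outside $Q$.
Moreover, $V(y)=\int_{\p\Om}N(x,y)g'(x)\,dS(x)$. Hence, if $F$ has
compact support in $\Om$,
\begin{equation}\label{TN}
TF(x)=\int_\Om F(y)\cdot\na_yN(x,y)\,dy,\qquad x\in\p\Om .
\end{equation}

The operators $T$ and $G$ are determined by derivatives of $N$ at the
centers. Indeed, a field $p=P_jp\in\Hcal_l$ equals $PF$, where $F$ is
$p$ times a suitable radial bump function. By \eqref{TN} and the
orthogonality of spherical harmonics, $Tp(x)$ is a combination of the
derivatives of order $j$ of $N(x,\cdot)$ at $z_l$. Likewise, by Lemma
\ref{lem:G}(c), the entries of $P_iGP_j$ are combinations of the
derivatives of order $(i,j)$ of $N$ at $(z_{l'},z_l)$, where the
free-space singularity of $N$ is removed if $l=l'$.

\section{Generalized Polarization Tensors}

Fix $l$ and $0<\ep\le1$, and put $\gamma(x)=\sigma_l((x-z_l)/\ep)$ on
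$\RR^d$. Given $b\in\Hcal_l$, the Lax--Milgram lemma provides a unique
gradient $\na w\in L^2(\RR^d)^d$ such that
$$
\la\gamma\na w,\na\vp\ra=-\la(\gamma-I)b,\na\vp\ra\quad
\mbox{for all }\na\vp\in L^2(\RR^d)^d .
$$
Equivalently, $F=(\gamma-I)(b+\na w)$ is the unique solution in
$L^2(Q_l)^d$ of
\begin{equation}\label{cell}
F=(\gamma-I)(b-\Pi^\infty F).
\end{equation}
We set $M_\ep b:=PF$. Doing this for each $l$ defines a bounded block
diagonal operator $M_\ep$ on $\Hcal$. Let $M:=M_1$. We call the blocks
$P_iMP_j$ with $i,j\le n$ the \emph{GPTs of order at most $n$}.

This agrees with the usual terminology. Suppose that $z_l=0$, that
$B=B_l$ is a Lipschitz domain of constant conductivity $\kappa$, and
that $h,h'$ are harmonic polynomials. For $b=\na h$, the function $w$
is the single layer potential on $\p B$ with density
$$
\phi=(\kappa-1)\frac{\p(h+w)}{\p\nu}\Big|_-
=\Big(\frac{\kappa+1}{2(\kappa-1)}I-\mathcal K_B^*\Big)^{-1}
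\frac{\p h}{\p\nu},
$$
where $\mathcal K^*_B$ is the Neumann--Poincar\'e operator. Hence
$\la M\na h,\na h'\ra=\int_{\p B}h'\phi\,dS$. These numbers are the
harmonic combinations of the tensors defined in \cite{AK03}.
Variational bounds of the following type are familiar for GPTs; see
\cite{AK03b,AK07}.

\begin{lem}\label{lem:M}
The operator $M$ is self-adjoint, and
\begin{gather}
-W^{-1}\le\sum_j\lambda_j(k)P_j\le M\le\sum_j\lambda_j(K)P_j\le J^{-1},
\label{Mbound}\\
M_\ep=\ep^d\,\ep^{L-1}M\ep^{L-1}.\label{Mscale}
\end{gather}
In particular, $\|M\|\le d$.
\end{lem}

\pf Take $\ep=1$. If $w'$ corresponds to $b'\in\Hcal_l$, then
$$
\la Mb,b'\ra=\la(\gamma-I)b,b'\ra-\la\gamma\na w,\na w'\ra ,
$$
which is symmetric in $b$ and $b'$. For $b'=b$ this is the value of a
quadratic minimum:
$$
\la Mb,b\ra=\min_{\na\vp\in L^2}
\big\{\la(\gamma-I)(b+\na\vp),b+\na\vp\ra+\|\na\vp\|^2\big\}.
$$
Thus $M$ is monotone in $\gamma$. If $\gamma=\kappa I$ on all of
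$Q_l$, with $0<\kappa<\infty$, then Lemma \ref{lem:G}(a) shows that
\eqref{cell} is solved by $F=\sum_j\lambda_j(\kappa)P_jb$, because
\begin{equation}\label{lam}
\lambda_j(\kappa)=\frac{\kappa-1}{W_j+\kappa J_j}.
\end{equation}
This expression increases from $-1/W_j$ to $1/J_j$ as $\kappa$ goes
from $0$ to $\infty$. Comparison with constant conductivities now
gives \eqref{Mbound}.

To prove \eqref{Mscale}, let $z_l=0$, and let $b,b'$ be gradients of
homogeneous harmonic polynomials of degrees $i,j$. Since $\Pi^\infty$
commutes with dilations, the solutions $F^\ep$ and $F^1$ of
\eqref{cell} for the sizes $\ep$ and $1$ are related by
$F^\ep(x)=\ep^{i-1}F^1(x/\ep)$. Therefore
$\la M_\ep b,b'\ra=\ep^{i+j+d-2}\la Mb,b'\ra$. \qed

\begin{lem}\label{lem:inv}
Let $0<\theta<1$, and let $S$ be a self-adjoint operator on $\Hcal$
with $-\theta W^{-1}\le S\le\theta J^{-1}$. Then $I+GS$ is invertible
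and $\|(I+GS)^{-1}\|\le d/(1-\theta)$.
\end{lem}

\pf Let $b\in\Hcal$, and put $p=Sb$, $e=Gp$, and $a=b+e$. We use twice
the fact that $\la Zy,(I-Z)y\ra\ge0$ whenever $0\le Z\le I$. With
$Z=G+J$ and $y=p$, it gives
$$
\la JWp,p\ra+\la(W-J)p,e\ra-\|e\|^2\ge0 .
$$
Next, since $J^{-1}+W^{-1}=(JW)^{-1}$, we may take
$$
Z=(JW)^{1/2}(\theta^{-1}S+W^{-1})(JW)^{1/2},\qquad y=(JW)^{-1/2}b .
$$
After multiplication by $\theta^2$, this gives
$$
\theta^2\|b\|^2+\theta\la(W-J)p,b\ra-\la JWp,p\ra\ge0 .
$$
Add $\theta$ times the first inequality to the second, and drop the
term $-(1-\theta)\la JWp,p\ra\le0$. Since $\|W-J\|=(d-2)/d$ and
$\|p\|\le d\|b\|$, we obtain
$$
\|a-b\|^2\le\theta\|b\|^2+\la(W-J)p,a\ra
\le\theta\|b\|^2+(d-2)\|a\|\,\|b\| .
$$
Hence $(1-\theta)\|b\|\le d\,\|a\|=d\,\|(I+GS)b\|$. The same estimate
holds for $tS$, $0\le t\le1$, so $I+GS$ is invertible by the method of
continuity. \qed

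Since $\ep^{L-1}$ is a contraction commuting with $J$, Lemma
\ref{lem:M} shows that Lemma \ref{lem:inv} applies to $S=M_\ep$ with
$\theta=\ep^d$. From now on we put
$$
a:=P\na U,\qquad\mbox{so that}\quad\|a\|=\|\na U\|_{L^2(Q)} .
$$

\begin{thm}\label{thm:rep}
For $0<\ep<1$,
\begin{equation}\label{rep}
u_\ep-U=-Tp(\ep)\quad\mbox{on }\p\Om,\qquad
p(\ep):=M_\ep(I+GM_\ep)^{-1}a .
\end{equation}
\end{thm}

\pf Let $F=(\gamma_\ep-I)\na u_\ep=\sum_lF_l$, where $F_l$ is supported
in $Q_l$, and let $p=PF$. The weak form of \eqref{eq} says that
$\na u_\ep=\na U-\Pi F$. Thus $u_\ep-U=-TF=-Tp$ on $\p\Om$. By Lemma
\ref{lem:G}(c),
$$
\na u_\ep=b-\Pi^\infty F_l\quad\mbox{in }Q_l,\qquad b:=a-Gp .
$$
So $F_l$ solves \eqref{cell} with the datum $b|_{Q_l}$. It follows
that $p=M_\ep b$ and $(I+GM_\ep)b=a$. \qed

\begin{rem}\label{extreme}
{\rm Suppose that some of the $B_l$ are Lipschitz domains with
connected exterior, whose constant conductivities tend to $0$ or
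$\infty$. It is classical that the boundary voltages converge to those
for cavities or perfect conductors; see \cite{FV89,NV09}. The
corresponding blocks of $M$ are monotone and bounded, so they converge
strongly. The limit satisfies Lemma \ref{lem:M}, with $k=0$ or
$K=\infty$ as appropriate. By the uniform bound of Lemma
\ref{lem:inv}, formula \eqref{rep} passes to the limit. Hence all the
consequences of \eqref{rep} derived below hold for these extreme
conductivities.}
\end{rem}

\section{Derivation of the Convergent Expansion}

We complexify $\Hcal$ and use \eqref{Mscale} to define $M_\ep$ for
complex $\ep$ with $|\ep|<1$. Then
$$
M_\ep=\sum_{n\ge d}\ep^nM^{(n)},\qquad
M^{(n)}:=\sum_{i+j=n-d+2}P_iMP_j .
$$
Near $\ep=0$ the Neumann series gives $p(\ep)=\sum_{n\ge d}\ep^np_n$.
We define $u_n:=-Tp_n$, that is,
\begin{equation}\label{un}
u_n=\sum_{s\ge1}(-1)^s
\sum_{\substack{n_1+\dots+n_s=n\\ n_1,\dots,n_s\ge d}}
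T\,M^{(n_1)}GM^{(n_2)}\cdots GM^{(n_s)}a .
\end{equation}
This is a finite sum. It involves finitely many GPTs and finitely many
derivatives of $U$ and $N$ at the centers. The terms with $s\ge2$ are
the interactions of the inhomogeneities with each other and with
$\p\Om$, and they begin at order $\ep^{2d}$.

The number of terms in \eqref{un} grows exponentially with $n$, so
estimating them one at a time loses too much. We use instead an
operator version of Clunie's argument \cite{Clunie}.

\begin{lem}\label{lem:clunie}
Let $H$ be a contraction on a complex Hilbert space, and let $Y$ be a
holomorphic operator function on the unit disc with
$\|Y(w)\|\le|w|$. For any vector $b$, the Taylor coefficients of
$q(w)=Y(w)(I+HY(w))^{-1}b$ satisfy $\|q_n\|\le\|b\|$.
\end{lem}

\pf The function $q$ is holomorphic in the disc, $q_0=0$, and
$q=Y(b-Hq)$. Since $Y(0)=0$, the functions $q(w)$ and
$$
Y(w)\Big(b-\sum_{i=1}^{n-1}w^iHq_i\Big)
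$$
have the same Taylor coefficients up to order $n$. Apply Parseval's
identity to the latter function on $|w|=r$, and let $r\to1$. We get
$$
\sum_{i=1}^n\|q_i\|^2\le\|b\|^2+\sum_{i=1}^{n-1}\|Hq_i\|^2
\le\|b\|^2+\sum_{i=1}^{n-1}\|q_i\|^2 ,
$$
and the claim follows. \qed

\begin{prop}\label{prop:key}
For $0<t\le1$, put
$$
X_t:=\sum_j\mu_jt^{2j+d-2}P_j,\qquad H_t:=X_t^{1/2}GX_t^{1/2}.
$$
If $\|H_t\|\le1$, then $p(\ep)$ is holomorphic for $|\ep|<t$, and
$$
\|p_n\|\le\|X_t\|\,t^{-n}\|a\| .
$$
\end{prop}

\pf By \eqref{Mbound}, $-X_1\le M\le X_1$. The $\mu_j$ are bounded
away from zero because $k<K$. Hence $Z:=X_1^{-1/2}MX_1^{-1/2}$ is a
contraction. By \eqref{Mscale}, for $|w|<1$,
$$
M_{tw}=X_t^{1/2}Y(w)X_t^{1/2},\qquad Y(w):=w^d\,w^{L-1}Zw^{L-1},
$$
and $\|Y(w)\|\le|w|^d$. Thus $I+H_tY(w)$ is invertible. So is
$I+GM_{tw}$, and
$$
p(tw)=X_t^{1/2}\,Y(w)\,(I+H_tY(w))^{-1}X_t^{1/2}a .
$$
It remains to apply Lemma \ref{lem:clunie} with $b=X_t^{1/2}a$. \qed

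\pfof{Theorem \ref{thm:main}} By \eqref{lam} and the inequality
$J_j/W_j\ge1/(d-1)$,
$$
-W_j\lambda_j(k)\le1,\qquad
W_j\lambda_j(K)=\frac{K-1}{1+KJ_j/W_j}\le\beta .
$$
Thus $W_j\mu_j\le\rho^{-d}$. Since $\rho\le1$ and $2j+d-2\ge d$, we
conclude that $X_\rho\le W^{-1}$. In particular, $c=\|X_\rho\|\le2$.

By Lemma \ref{lem:G}(b) and \eqref{JW}, $-W\le G\le W$. Therefore
$\|H_\rho\|\le\|X_\rho W\|\le1$. Proposition \ref{prop:key} shows that
$p(\ep)$ is the sum of its Taylor series for $|\ep|<\rho$, and that
$\|p_n\|\le c\rho^{-n}\|a\|$. Now \eqref{series} and \eqref{coef}
follow from \eqref{rep} and \eqref{T}. Summing a geometric series
gives \eqref{remainder}. If $\overline Q\subset\Om$, the pointwise
estimates follow in the same way from \eqref{TN}. \qed

The series converges uniformly on $\p\Om$ for $\ep<\rho$ even if some
balls touch $\p\Om$. To see this, multiply the $r_l$ and the $B_l$ by
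a factor slightly less than $1$, and divide $\ep$ by the same factor.

We turn to the Dirichlet problem. Here the radius is larger for a
single inhomogeneity.

\begin{thm}\label{thm:dir}
Let $u_\ep$ and $U$ be the potentials with the Dirichlet datum
$f\in H^{1/2}(\p\Om)$ in place of the Neumann datum $g$. For
$0<\ep<\rho$,
$$
\frac{\p u_\ep}{\p\nu}=\frac{\p U}{\p\nu}+\sum_{n=d}^\infty\ep^ng_n
\quad\mbox{in }H^{-1/2}(\p\Om),
$$
where
$$
\Big|\int_{\p\Om}g_nf'\,dS\Big|\le
c\,\rho^{-n}\|\na U\|_{L^2(Q)}\|f'\|_*,\qquad f'\in H^{1/2}(\p\Om).
$$
If $m=1$, this holds in every dimension with $\rho$ replaced by $1$
and $c$ replaced by $\sup_j\mu_j\le d$.
\end{thm}

\pf Replace $\Pi$ by the orthogonal projection $\Pi_0$ onto
$\{\na v:v\in H_0^1(\Om)\}$. Lemma \ref{lem:G} holds with the same
proof. As in Theorem \ref{thm:rep}, $\na u_\ep=\na U-\Pi_0F$ and
$PF=p(\ep)$. Let $V$ be the harmonic extension of $f'$. Then $\na V$
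is orthogonal to $\na(u_\ep-U)$, and so
$$
\int_{\p\Om}\frac{\p(u_\ep-U)}{\p\nu}f'\,dS=\la F,\na V\ra
=\la p(\ep),\na V\ra .
$$
The first assertion follows from the bound on $p_n$ obtained above.
If $m=1$, then $\Pi_0\le\Pi^\infty$ and Lemma \ref{lem:G}(a) give
$-J\le G\le0$. Since $X_1\le J^{-1}$ by \eqref{Mbound} and \eqref{JW},
we have $\|H_1\|\le1$. So Proposition \ref{prop:key} applies with
$t=1$. \qed

We make no claim of optimality for the Dirichlet problem with $m\ge2$.

\section{Optimality of the Radius and of the Constant}

\pfof{Theorem \ref{thm:sharp}} Let $\Om=Q_1=B_1$ be the unit ball, and
let the inhomogeneity have constant conductivity $\kappa\in[k,K]$,
$\kappa\ne1$. Let $U$ be a homogeneous harmonic polynomial of degree
$j$, and put $n=2j+d-2$. Now $\Pi$ is the identity on $\Hcal$, so
$G=W$. Formula \eqref{rep} reduces to the classical solution for
concentric spheres:
\begin{equation}\label{ball}
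u_\ep=\Big(1-\frac{\lambda_j(\kappa)\ep^n}
{1+W_j\lambda_j(\kappa)\ep^n}\Big)U\quad\mbox{on }\p\Om .
\end{equation}
The radius of convergence is $|W_j\lambda_j(\kappa)|^{-1/n}$. It tends
to $1$ as $j\to\infty$, because
$W_j\lambda_j(\kappa)\to(\kappa-1)/(\kappa+1)\ne0$. If $\beta>1$, it
equals $\beta^{-1/d}$ for $j=1$ and $\kappa=K$. Hence $\rho$ cannot be
increased.

Furthermore, \eqref{ball} gives
$\|u_n\|_*=|\lambda_j(\kappa)|\,\|\na U\|_{L^2(Q)}$. Taking $\kappa=k$
or $\kappa=K$, we see that the constant in \eqref{coef} is at least
$\mu_j\rho^{2j+d-2}$ for every $j$. When $k=0$ or $K=\infty$, one may
also approach these values by positive finite $\kappa$. \qed

For example, a perfectly conducting ball in the unit ball of $\RR^3$,
with $U=x_1$, has boundary voltage $x_1(1-\ep^3)/(1+2\ep^3)$. Its
series diverges for $\ep\ge2^{-1/3}\approx0.79$. The divergence comes
from a pole at a negative value of $\ep$. In odd dimensions this
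mechanism determines the worst case in every domain.

\begin{prop}\label{odd}
Fix $\Om$ and the balls $Q_l$. Let $H_t$ be as in Proposition
\ref{prop:key} with $k=0$ and $K=\infty$, and put
$t_*:=\sup\{t\in(0,1):\|H_t\|<1\}$. Then \eqref{series} holds for
$0<\ep<t_*$, for all inhomogeneities and all $g$. If $d$ is odd and
$t_*<1$, then for the perfectly conducting balls $B_l=\{|y|<r_l\}$
there is a current $g$ whose series has radius of convergence exactly
$t_*$.
\end{prop}

\pf Here $X_t=J^{-1}t^{2L+d-2}$. For $t<1$ the operator $H_t$ is
compact and norm continuous in $t$, and
$\|H_s\|\le(s/t)^d\|H_t\|$ for $s<t$. Thus $\|H_t\|<1$ for $t<t_*$,
and the first assertion follows from Proposition \ref{prop:key}.

Suppose that $d$ is odd and $t_*<1$. Then $\|H_{t_*}\|=1$. Since
$G\ge-J$ implies $H_t\ge-t^dI$, the operator $H_{t_*}$ has an
eigenvector $e$ with eigenvalue $1$. For perfectly conducting balls
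$M=J^{-1}$, and hence $M_{-t}=-X_t$. For $t<t_*$, the Cauchy--Schwarz
inequality gives
$$
-\la p(-t),a\ra=\la(I-H_t)^{-1}X_t^{1/2}a,X_t^{1/2}a\ra
\ge\frac{\la X_t^{1/2}a,e\ra^2}{\la(I-H_t)e,e\ra}.
$$
By \eqref{T}, the left-hand side is
$\sum_n(-t)^n\int_{\p\Om}gu_n\,dS$. It is therefore enough to find a
harmonic polynomial $U$ with $\la X_{t_*}^{1/2}P\na U,e\ra\ne0$, for
then the right-hand side tends to infinity as $t\to t_*$.

The functional $b\mapsto\la X_{t_*}^{1/2}b,e\ra$ is nonzero on $\Hcal$.
By homogeneity, it is bounded by a multiple of the $L^2$ norm of $b$
on the balls $\{|x-z_l|<t_*r_l\}$. Slightly larger closed concentric
balls are disjoint and lie in $Q$, and their union has connected
complement. The Runge--Walsh theorem \cite[Section 2.6]{AG} says that
a function harmonic near a compact set with connected complement is a
uniform limit of harmonic polynomials on that set. This provides $U$.
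\qed

\section{Inhomogeneities of Arbitrary Size}

We first avoid the complex poles by not expanding the inverse in
\eqref{rep}. Let $P_{\le n}=P_1+\dots+P_n$ and
$S_n=P_{\le n}M_\ep P_{\le n}$, and define
\begin{equation}\label{finite}
u_\ep^{[n]}:=U-TS_n(I+GS_n)^{-1}a\quad\mbox{on }\p\Om .
\end{equation}
This expression is unchanged if $G$ and $a$ are replaced by
$P_{\le n}GP_{\le n}$ and $P_{\le n}a$. Computing it thus amounts to
solving a linear system in the finite dimensional range of
$P_{\le n}$.

\pfof{Theorem \ref{thm:all}{\rm (i)}} Since $P_{\le n}$ commutes with
$J$, Lemma \ref{lem:inv} applies to $S_n$, as well as to $M_\ep$, with
$\theta=\ep^d$. We have
$$
M_\ep(I+GM_\ep)^{-1}-S_n(I+GS_n)^{-1}
=(I+M_\ep G)^{-1}(M_\ep-S_n)(I+GS_n)^{-1},
$$
and $I+M_\ep G$ is the adjoint of $I+GM_\ep$. Also
$\|(I-P_{\le n})\ep^{L-1}\|=\ep^n$, so Lemma \ref{lem:M} gives
$\|M_\ep-S_n\|\le2d\,\ep^{d+n}$. Now \eqref{finiteerr} follows from
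\eqref{rep} and \eqref{T}. \qed

To go beyond the balls $Q_l$, we continue $u_\ep$ analytically along
the real axis. We use the standard device of pulling back by a
diffeomorphism, chosen so that the estimates do not depend on the
conductivities.

\begin{lem}\label{lem:cont}
Let $\ep$ be as in Theorem \ref{thm:all}{\rm (ii)}. The function
$t\mapsto(u_t-U)|_{\p\Om}$ extends to a holomorphic function $f$ on a
complex neighborhood of $[0,\ep]$, with values in $H^{1/2}(\p\Om)$ and
norm at most $C\|g\|_{L^2(\p\Om)}$. The neighborhood and $C$ do not
depend on the $\sigma_l$ or on $g$.
\end{lem}

\pf Near $0$ this follows from Theorem \ref{thm:main} with $k=0$ and
$K=\infty$. Fix $t\in(0,\ep]$. Choose $\xi\in C_c^\infty(\Om)^d$ such
that $\xi(x)=x-z_l$ near $z_l+t\overline{B_l}$ for each $l$, and put
$\Phi_s(x)=x+s\xi(x)$. For small real $s$, this is a diffeomorphism of
$\Om$ which is the identity near $\p\Om$, and
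$\gamma_{t(1+s)}\circ\Phi_s=\gamma_t$. At each point, either
$\gamma_t=I$ or $D\Phi_s$ is a multiple of $I$. Therefore
$v_s:=u_{t(1+s)}\circ\Phi_s$ satisfies
\begin{equation}\label{pull}
\int_\Om\Theta_s\gamma_t^{1/2}\na v_s\cdot\gamma_t^{1/2}\na\vp\,dx
=\int_{\p\Om}g\vp\,dS,\qquad\vp\in H^1(\Om),
\end{equation}
where $\Theta_s=(\det D\Phi_s)\,(D\Phi_s)^{-1}(D\Phi_s)^{-T}$.

There is $s_0>0$, depending only on $\xi$, such that $\Theta_s$ is
holomorphic and $\|\Theta_s-I\|_{L^\infty}\le1/2$ for complex
$|s|<s_0$. Give the space of $H^1(\Om)$ functions with mean zero on
$\p\Om$ the norm $\|\gamma_t^{1/2}\na v\|$. In this space \eqref{pull}
takes the form $(I+\mathcal E_s)v_s=u_t$, with $\mathcal E_s$
holomorphic and $\|\mathcal E_s\|\le1/2$. So $v_s$ is holomorphic for
$|s|<s_0$, and
$\|\gamma_t^{1/2}\na v_s\|\le2\|\gamma_t^{1/2}\na u_t\|$.

Since $\p\Om$ is connected and $\gamma_t=I$ in a fixed neighborhood of
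it, the trace and Poincar\'e inequalities in that neighborhood give
$$
\|v\|_{H^{1/2}(\p\Om)}\le C\|\gamma_t^{1/2}\na v\|
$$
on this space, with $C$ independent of the $\sigma_l$. Testing
\eqref{eq} with $u_t$, we get
$\|\gamma_t^{1/2}\na u_t\|\le C\|g\|_{L^2(\p\Om)}$. This yields the
required extension to a disc centered at $t$.

Finitely many of these discs, together with the one at $0$, cover
$[0,\ep]$. Two overlapping discs share a real interval on which the
extensions agree, so the extensions agree on the overlap. \qed

By Vitali's theorem, the lemma also holds for the extreme
conductivities of Remark \ref{extreme}.

\pfof{Theorem \ref{thm:all}{\rm (ii)}} We use Mittag-Leffler's
summation method. The entire functions
$E_\delta(w)=\sum_{n\ge0}w^n/\Gamma(1+\delta n)$ converge to $1/(1-w)$
as $\delta\to0^+$, uniformly on compact subsets of
$\CC\setminus[1,\infty)$; see \cite[Sections 4.11 and 8.10]{Hardy}.
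Let $\mathcal C$ be the boundary of a thin rectangle around $[0,\ep]$
whose closure lies in the neighborhood given by Lemma \ref{lem:cont}.
For $\zeta\in\mathcal C$, the quotient $\ep/\zeta$ stays in a compact
subset of $\CC\setminus[1,\infty)$. The $u_n$ are the Taylor
coefficients of $f$ at $0$, so Cauchy's formula gives
$$
\sum_{n\ge d}\frac{\ep^nu_n}{\Gamma(1+\delta n)}
=\frac1{2\pi i}\int_{\mathcal C}f(\zeta)E_\delta(\ep/\zeta)
\frac{d\zeta}\zeta
\ \longrightarrow\
\frac1{2\pi i}\int_{\mathcal C}\frac{f(\zeta)}{\zeta-\ep}\,d\zeta
=f(\ep).
$$
The convergence is uniform because the bound on $f$ is. \qed

Ordinary convergence cannot replace \eqref{ML}, even in the plane. The
reason is that in even dimensions a negative $\ep$ describes the
reflected inhomogeneity, a phenomenon studied by Dalla Riva and
Musolino \cite{DM} for Dirichlet holes. In the next statement we do
not normalize $\ep$ by the balls $Q_l$.

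\begin{prop}\label{square}
Let $R>1$, $\Om=(-1,R)^2$, $z_1=0$, and $g=\nu_1$, and let
$B=(-1/R,1)^2$ be a cavity. Then $\ep\overline B\subset\Om$ for all
$\ep<R$, but the series \eqref{series} diverges for every $\ep>1$.
\end{prop}

\pf Let $\mathcal I(t)$, $0\le t<1$, be the value of $\int_{\p\Om}gu\,dS$
when the cavity is $-tB=(-t,t/R)^2$. Replacing $B$ by $-B$ replaces
$M$ by $(-1)^LM(-1)^L$. Since $d=2$, it replaces $M_\ep$ by
$M_{-\ep}$. Hence, for small $t$,
$$
\mathcal I(t)=\mathcal I(0)+\sum_n(-t)^n\int_{\p\Om}gu_n\,dS ,
$$
where the $u_n$ are the coefficients for $B$. By Lemma \ref{lem:cont},
$\mathcal I$ is real analytic on $[0,1)$. If \eqref{series} converged
for some $\ep>1$, then $\mathcal I$ would be bounded on $[0,1)$.

Now take $\vp(x)=\chi(x_1)\psi(x_2)$, where
$0\le\psi\in C_c^\infty(-1/2,0)$, $\psi\not\equiv0$, and $\chi$ is
smooth, equal to $1$ for $x_1\le-1/2$ and to $0$ for $x_1\ge0$. For
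$t>1/2$, the part of the support of $\vp$ outside the cavity lies in
the strip $-1\le x_1\le-t$. The weak form of the cavity problem and
the Cauchy--Schwarz inequality give
$$
\mathcal I(t)\ge\frac{\big(\int_{\p\Om}g\vp\,dS\big)^2}
{\int_{\Om\setminus(-tB)}|\na\vp|^2\,dx}
=\frac{\big(\int\psi\big)^2}{(1-t)\int(\psi')^2}.
$$
This tends to infinity as $t\to1$, a contradiction. \qed

We end with a comment on the background. Outside $Q$ it may be any
bounded, uniformly positive definite, symmetric matrix $\gamma_0$. If
$\Pi$, $T$, and $\|\cdot\|_*$ are defined using the inner product
weighted by $\gamma_0$, the proofs of \eqref{series}--\eqref{remainder}
and \eqref{finiteerr} are unchanged.

Inside $Q$, however, the background cannot be allowed to vary, even
analytically. Let $\Om$ be the unit disc, $\gamma_0=(1+|x|^2)I$, and
$g=\cos\vartheta$, and let the inhomogeneity be the perfectly
conducting disc $\{|x|<\ep\}$. Solutions of the form
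$\phi(r)\cos\vartheta$ satisfy
$$
\phi''+\Big(\frac1r+\frac{2r}{1+r^2}\Big)\phi'-\frac{\phi}{r^2}=0 .
$$
The method of Frobenius gives the solutions $\phi_1=r+O(r^3)$ and
$\phi_2=r^{-1}+r\log r+O(r^3\log r)$. Thus $u_\ep$ is a multiple of
$(\phi_1-\tau\phi_2)\cos\vartheta$, where
$$
\tau=\phi_1(\ep)/\phi_2(\ep)=\ep^2-\ep^4\log\ep+O(\ep^4).
$$
The boundary voltage is a nonconstant fractional linear function of
$\tau$ times $\cos\vartheta$. It therefore contains a term
$\ep^4\log\ep$, and has no expansion in powers of $\ep$ alone.

\end{document}
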